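# Cusps, arcs, and the monodromy of irregular elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lönne's theorem that the monodromy group of a minimal elliptic surface with $\chi>0$ and $q>0$ consists of all isometries of real spinor norm one fixing the canonical class. We work on a model $y^2=x^3+b$, where each arc joining two zeros of $b$ carries a root system $A_2$. One $A_2$ degeneration, moved around by braiding the zeros, supplies all the reflections needed. An elementary lattice argument, given in full, shows that they generate the group.

## 1. Introduction

For a compact complex surface $X$, let $L=H_2(X,\mathbb Z)/\text{torsion}$ be its intersection lattice and $k\in L$ its canonical class. An isometry has *real spinor norm one* if it preserves the orientation of the maximal positive definite subspaces of $L\otimes\mathbb R$. Write $O'_v(L)$ for the group of such isometries that fix $v$.

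A *root* is a vector $\delta$ with $\delta^2=-2$. Its reflection $r_\delta(x)=x+(x\cdot\delta)\delta$ has spinor norm one. The lattice $A_2$ is taken negative definite.

A *family* is a smooth proper holomorphic family of elliptic surfaces over a connected reduced base. As in [L2], the base may be reducible, so that families can be glued along a common member. Let $\Gamma(X)\subset O(L)$ be generated by the monodromies of all families containing $X$.

**Theorem** (Lönne [L3, Main Theorem]). *If $X$ is a minimal elliptic surface with $\chi=\chi(\mathcal O_X)>0$ and irregularity $q>0$, then $\Gamma(X)=O'_k(L)$.*

Multiple fibres are allowed, and $X$ need not be algebraic.

### Previous work

Ebeling [E] proved the analogous result for complete intersection surfaces. Friedman–Morgan [FM] and Lönne [L1] studied the action of diffeomorphisms on the homology of elliptic surfaces. Lönne computed the monodromy group for $p_g>q=0$ in [L2] and proved the theorem above in [L3]. I know of no other proof. His uses:

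1. an unfolding of the singularity $z^2+y^3+x^{6\chi}$, glued into an irregular surface by matching $j$-invariants, together with Ebeling's determination of its vanishing cycles;
2. families over Hurwitz spaces, with a separate treatment of $\chi=1$;
3. further degenerations, adapted from [L2], for the fibre class and for each multiple fibre;
4. Ebeling's theorem on complete vanishing lattices;
5. for the upper bound, the Seiberg–Witten results of [L1].

### What is new

The contribution is a simpler proof. Items 1–3 are replaced by one construction on one surface, uniform in $\chi$, $q$ and the multiplicities. The only singularity theory it needs is that of $A_2$. Item 4 is replaced by Proposition 1, a variant of Ebeling's criterion which we prove from the Euclidean algorithm. Item 5 is replaced by the usual Hodge-theoretic orientation argument. No lemma of [L1], [L2], [L3] or [E] is used.

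Several ingredients are classical. Spheres running between cusp fibres appear in the smooth category in [FM] and [L1]. Our description of them is the join construction of Pham and Sebastiani–Thom. The $2\times2$ matrix model and the transitivity argument in Step 3 of Proposition 1 follow the standard proof of Eichler's criterion; see [GHS, §3].

## 2. Standard facts and the upper bound

Besides Weierstrass equations and logarithmic transformations, we use three standard facts. All three are also used in the earlier proof.

**(S1) Invariants** [BHPV, Chs. IV, V], [FM, Ch. I]. Let $X\to C$ be a relatively minimal elliptic surface with $\chi>0$, fibre class $f$, and multiple fibres of multiplicities $m_1,\dots,m_n$. Then $C$ has genus $q$, the Euler number of $X$ is $12\chi$, and $b_1(X)=2q$. Surfaces with even $b_1$ are Kähler, so $f\ne0$ in $L$. In $L\otimes\mathbb Q$,
$$k=\Big(2q-2+\chi+\sum_i(1-1/m_i)\Big)f .$$

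**(S2) Deformation types** [FM, Theorem I.7.6]. Relatively minimal elliptic surfaces with the same positive Euler number, the same base genus and the same multiplicities are deformation equivalent through elliptic surfaces.

**(S3) Picard–Lefschetz theory for $A_2$** [AGV, Part I]. Consider a proper flat deformation of a surface, with small parameters $(a,\varepsilon)$. Suppose the central surface has exactly one singular point, near which the deformation is
$$y^2=x^3+ax+z^2-\varepsilon .$$
Then the second homology of the Milnor fibre is $A_2$, and the reflections in its six roots are monodromies of the family of smooth members.

In the situation of the theorem, $k$ is a positive multiple of $f$, so $O'_k(L)=O'_f(L)$. Since $k$ is characteristic, the lattice
$$N=f^\perp\subset L$$
is even.

**Proof that $\Gamma(X)\subset O'_k(L)$.** Monodromy fixes $k$. For each member of a family, the real part $\Pi$ of $H^{2,0}\oplus H^{0,2}$ is positive definite. It is oriented by the complex structure of $H^{2,0}$ and varies continuously. Its orthogonal complement has exactly one positive direction and contains the nonzero isotropic vector $k$. Hence
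$$\{h\in\Pi^\perp: h^2>0,\ h\cdot k>0\}$$
is nonempty and convex. The oriented spaces $\Pi\oplus\mathbb Rh$ therefore define an orientation of the maximal positive subspaces that is locally constant in the family. Monodromy preserves it. ∎

## 3. A lattice criterion

**Proposition 1.** *Let $L$ be a unimodular lattice and $f\in L$ a nonzero vector such that $N=f^\perp$ is even. Let $\Delta\subset N$ be a set of roots with the following properties.*

* **(a)** *$\Delta$ spans $N$.*
* **(b)** *$\Delta$ is connected, where two roots are joined if their product is $\pm1$.*
* **(c)** *$\Delta$ contains the roots of a sublattice $A\cong A_2$. There are isotropic vectors $e,e',d,d'\in N$ orthogonal to $A$, whose only nonzero mutual products are $e\cdot e'=d\cdot d'=1$. For each $u\in\{e,e',d,d'\}$, some root $\delta\in A$ satisfies $\delta+u\in\Delta$.*

*Then the group $G$ generated by the reflections $r_\delta$, $\delta\in\Delta$, is $O'_f(L)$.*

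**Proof.** Clearly $G\subset O'_f(L)$. For $u,v\in N$ with $u^2=u\cdot v=0$, the *Eichler transformation*
$$T_{u,v}(x)=x+(x\cdot u)v-(x\cdot v)u-\tfrac12v^2(x\cdot u)u$$
is an isometry of $L$ of determinant one. Direct substitution gives
$$T_{u,v}T_{u,w}=T_{u,v+w},\qquad T_{u,u}=1,\qquad gT_{u,v}g^{-1}=T_{gu,gv},\qquad T_{u,\delta}=r_{\delta+u}r_\delta ,$$
for $g\in G$ and roots $\delta\in N\cap u^\perp$. Hence
$$N_u=\{v\in N\cap u^\perp: T_{u,v}\in G\}$$
is a subgroup containing $u$, and it is preserved by every element of $G$ that fixes $u$.

Put $H=\langle e,e',d,d'\rangle$. This lattice is unimodular, so $L=H\oplus H^\perp$.

*Step 1: row and column operations on $H$.* Let $u\in\{e,e',d,d'\}$. By (c), $N_u$ contains a root of $A$. The Weyl group of $A$ fixes $u$ and is transitive on these roots, so $A\subset N_u$.

Let $w\in\{e,e',d,d'\}$ be orthogonal to $u$, and take roots $\delta,\delta'\in A$ with $\delta\cdot\delta'=1$. Then $T_{w,\delta}\in G$ fixes $u$ and sends $\delta'$ to $\delta'-w$. Thus $w\in N_u$.

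It follows that $G$ contains the group $\Sigma$ generated by $T_{e,d},T_{e',d'},T_{e',d},T_{e,d'}$. This group fixes $H^\perp$ pointwise. Identify
$$a_{11}e+a_{22}e'+a_{12}d-a_{21}d'\in H$$
with the matrix $(a_{ij})$, so that the square of a vector is twice its determinant. The four generators act respectively as
$$\text{row}_1\mapsto\text{row}_1+\text{row}_2,\quad \text{row}_2\mapsto\text{row}_2-\text{row}_1,\quad \text{col}_2\mapsto\text{col}_2+\text{col}_1,\quad \text{col}_1\mapsto\text{col}_1-\text{col}_2 .$$
By the Euclidean algorithm, these operations and their inverses can make any integer matrix diagonal, or equally antidiagonal. Consequently:

> (1) $\Sigma$ moves any vector of $L$ into $\langle e,e'\rangle^\perp$, and any primitive isotropic vector of $H$ to $e$.

*Step 2: $G$ contains every $T_{e,v}$ and every $T_{e',v}$.* Put $N_0=N_e+\mathbb Ze'$. It contains $H$, so $\Sigma$ preserves it. So does every element of $G$ that fixes $e$ and $e'$.

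Given $\delta\in\Delta$, use (1) to choose $\sigma\in\Sigma$ with $\sigma\delta\perp e,e'$. Then $\sigma r_\delta\sigma^{-1}$ fixes $e$ and $e'$. Therefore $r_\delta$ preserves $N_0$.

If $\delta\cdot\delta'=\pm1$ for some $\delta'\in N_0$, it follows that $\delta=\pm(r_\delta\delta'-\delta')\in N_0$. Since $A\subset N_0$, conditions (b) and (a) give $N_0=N$. Hence $N_e=N\cap e^\perp$. By symmetry the same holds for $e'$.

*Step 3: reduction to the identity.* We first note:

> (2) If $x,y\in L$ satisfy $x^2=y^2$, $x\cdot e=y\cdot e=1$ and $y-x\in N$, then $T_{e,y-x}(x)=y$.

Indeed, the image has the form $y+ce$, and comparing squares gives $c=0$.

Let $g\in O'_f(L)$. After multiplying by a reflection in $G$ if necessary, we may assume $\det g=1$. Choose a basis $x_1,\dots,x_\ell$ of $H^\perp$ with $f\in\mathbb Zx_1$. Then $g$ fixes $x_1$. Suppose it fixes $x_1,\dots,x_j$, where $1\le j<\ell$, and put
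$$K=\langle x_1,\dots,x_j\rangle^\perp,\qquad x=gx_{j+1},\qquad y=x_{j+1}.$$
Then $H\subset K\subset N$ and $y-x\in K$. Unimodularity gives $y\cdot K=\mathbb Z$. Since $gK=K$, also $x\cdot K=\mathbb Z$.

Let $G_K\subset G$ be generated by those $T_{e,v}$ and $T_{e',v}$ with $v\in K$. This group contains $\Sigma$, fixes $x_1,\dots,x_j$, preserves $K$, and acts trivially on $L/K$.

By (1), move $x$ to a vector $\bar x\perp e,e'$. Choose $v\in K$ with $\bar x\cdot v=-1$. After subtracting its component in $\langle e,e'\rangle$, we have $v\perp e,e'$. Then $T_{e',v}(\bar x)=\bar x+e'$, which has product $1$ with $e$. Do the same for $y$. The two resulting vectors still differ by an element of $K$, so (2) shows that $x$ and $y$ lie in one $G_K$-orbit.

We can therefore modify $g$ to fix $x_{j+1}$ as well, and by induction to fix $H^\perp$ pointwise. By (1) we can then arrange $ge=e$, and by (2) also $ge'=e'$. All these modifications preserve the determinant and the spinor norm.

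What remains is an isometry of $\langle d,d'\rangle$ of determinant one, hence $\pm1$. The spinor norm excludes $-1$. ∎

## 4. The geometry

Fix $\chi,q>0$ and multiplicities $m_1,\dots,m_n$. By gluing families, parallel transport along a deformation equivalence identifies the monodromy groups of its two ends. It also preserves $k$. By (S2), it therefore suffices to treat one surface with these invariants.

### The model

Let $C$ be the compact curve $s^2=t^{2q+1}-2t$. It has genus $q$ and one point $\infty$ at infinity. Put
$$\mathcal L=\mathcal O_C(\chi\cdot\infty),\qquad b_0=t^{3\chi}-t .$$
As a section of $\mathcal L^6$, the function $b_0$ has a double zero at $t=0$ and $6\chi-2$ further zeros, all simple. Constants are sections of both $\mathcal L^4$ and $\mathcal L^6$. So we have compact Weierstrass surfaces
$$y^2=x^3+ax+b_0-\varepsilon,\qquad (a,\varepsilon)\in\mathbb C^2\text{ small},$$
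with $x\in\mathcal L^2$ and $y\in\mathcal L^3$. The central surface has just one singular point, lying over the double zero. In a local coordinate with $b_0=z^2$, the equation is exactly that of (S3).

Choose a set $P=\{p_0,\dots,p_n\}\subset C$ of $n+1$ points where $b_0\neq0$, and put $m_0=1$. Perform a logarithmic transformation of multiplicity $m=m_i$ at each $p_i$, as follows. In a local coordinate $z$ at $p_i$, write the fibres as $\mathbb C/(\mathbb Z+\mathbb Z\tau)$, with fibre coordinate $\xi$, zero section $\xi=0$, and $\tau$ holomorphic in $(z,a,\varepsilon)$. Pull back by $z=w^m$ and divide by the free action $(w,\xi)\mapsto(e^{2\pi i/m}w,\xi+1/m)$. Glue the quotient to the complement of the old fibre by
$$(w,\xi)\longmapsto\Big(w^m,\ \xi-\frac{\log w}{2\pi i}\Big).\tag{3}$$
This construction is holomorphic in $(a,\varepsilon)$. At $p_0$ it creates no multiple fibre; its purpose there is to put $f$ in the span of our roots.

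From now on, $\pi:X\to C$ is the resulting surface for $a=0$ and a small $\varepsilon>0$. The section $b=b_0-\varepsilon$ has a set $B$ of $6\chi$ simple zeros. The fibres over $B$ are cuspidal cubics, and all other reduced fibres are smooth. Thus $X$ is minimal and has the required invariants.

### Cycles over arcs

Put $C^*=C\setminus P$. Let $Y\subset X$ be the affine surface $y^2=x^3+b$ over $C^*$, that is, $\pi^{-1}(C^*)$ minus the zero section.

Let $E\subset\mathbb C^2$ be the once-punctured torus $y^2=x^3+1$, and put $V=H_1(E,\mathbb Z)$. The sixth roots of unity $\zeta\in\mu_6$ act on $E$ by $(x,y)\mapsto(\zeta^2x,\zeta^3y)$. This makes $V$ a free module of rank one over $\mathbb Z[e^{\pi i/3}]$. We call its six generators *units*.

The cyclic cover $\widetilde C=\{u\in\mathcal L|_{C^*}:u^6=b\}$ is totally ramified over $B$, so we may regard $B$ as a subset of $\widetilde C$. The map
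$$\widetilde C\times E\to Y,\qquad (u,x,y)\mapsto(u^2x,u^3y)$$
collapses $B\times E$ to the finite set of cusps. Since $H_2(Y,\text{cusps})=H_2(Y)$, the cross product gives a bilinear map
$$H_1(\widetilde C,B)\times V\to H_2(Y),\qquad(\gamma,v)\mapsto[\gamma,v].$$
We use the same notation for the image in $L$. That image lies in $N$, because $Y$ misses the fibre over $p_0$.

An *arc* is a piecewise smooth embedded path in $C^*$ that joins two distinct points of $B$ and otherwise avoids $B$. If $\tilde\alpha$ is an oriented lift of an arc $\alpha$, then $[\tilde\alpha,v]$ is represented by a sphere: the loop $v$ travels along $\alpha$ and shrinks to a cusp at each end. The set
$$R(\alpha)=\{[\tilde\alpha,v]: v\text{ a unit}\}\subset N$$
does not depend on the lift or the orientation, since changing these only permutes the units.

**Lemma 2.** *Take a cell decomposition of $C$ whose vertex set is $B$, whose edges are arcs, and whose faces each contain exactly one point of $P$. Then the sets $R(\alpha)$, as $\alpha$ runs over the edges, span $N$.*

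**Proof.** Over a suitable small closed disc about a point of $B$, the surface $Y$ is $\{(x,y):|y^2-x^3|\le\eta\}$. This is contractible, by weighted scaling. Away from $B$, the surface $Y$ is a fibre bundle with fibre $E$.

The curve $C^*$ deformation retracts onto the union of these discs and the edges. So, up to homotopy, $Y$ is obtained from disjoint contractible pieces by attaching one copy of $[0,1]\times E$, along its two ends, for each edge. Hence the maps $v\mapsto[\tilde\alpha,v]$ give an isomorphism
$$\bigoplus_{\text{edges }\alpha}V\ \cong\ H_2(Y).\tag{4}$$

It remains to show that $H_2(Y)\to N$ is onto. For a smooth complex curve $Z$, closed in a complex surface $M$, the Thom isomorphism gives an exact sequence
$$H_2(M\setminus Z)\to H_2(M)\to H_0(Z).$$
The last map records the intersection numbers with the components of $Z$.

Apply this to the reduced fibres over $P$, which have classes $f/m_i$. It shows that $H_2(\pi^{-1}(C^*))$ maps onto $N$. Apply it next to the zero section in $\pi^{-1}(C^*)$, which is connected and meets a fibre once. It shows that $N$ is spanned by $f$ and the image of $H_2(Y)$.

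Finally, $f$ itself lies in that image. Near $p_0$ the period $\tau$ is constant, since $a=0$. In the old coordinates, the torus
$$|z|=\eta,\qquad \xi\in\tfrac12+\mathbb R\tau$$
misses the zero section, so it lies in $Y$. By (3), in the coordinates of the piece glued in at $p_0$ it is
$$\{(\eta e^{2\pi i\theta},\ \text{const}+\theta+\theta'\tau):\theta,\theta'\in\mathbb R/\mathbb Z\}.$$
That piece is the product of a disc and a fibre, and the torus projects homeomorphically onto the fibre. Its class is therefore $\pm f$. ∎

### Moving one degeneration around

Call an arc $\alpha$ *good* if $R(\alpha)$ is a root system of type $A_2$ whose reflections lie in $\Gamma(X)$. Call two arcs *adjacent* if their intersection is exactly one common endpoint. Let $\alpha_0$ be the arc $[-\sqrt\varepsilon,\sqrt\varepsilon]$ in the coordinate $z$ with $b_0=z^2$.

**Lemma 3.** *The arc $\alpha_0$ is good. If $\alpha$ is good and $\beta$ is adjacent to $\alpha$, then $\beta$ is good, and some root in $R(\alpha)$ has product $1$ with some root in $R(\beta)$.*

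**Proof.** By weighted homogeneity, the Milnor fibre in (S3) is a deformation retract of the affine surface $y^2=x^3+z^2-\varepsilon$. The computation (4), applied to the $z$-plane with the single edge $\alpha_0$, identifies its second homology with $V$ by $v\mapsto[\tilde\alpha_0,v]$. The six roots span $V$, and they are permuted by $\mu_6$, which acts holomorphically on the affine surface. So they are the six units. By (S3), $\alpha_0$ is good.

Now let $\alpha$ be good and $\beta$ adjacent to it. By the Riemann mapping theorem, a thin neighbourhood of $\alpha\cup\beta$ is a coordinate disc $D=\{|z|<1\}\subset C^*$ containing just three points of $B$. Choose $\rho<1$ so that $D'=\{|z|<\rho\}$ contains $\alpha\cup\beta$. Nowhere-vanishing holomorphic functions on $D$ have sixth roots. We can therefore trivialize $\mathcal L|_D$ so that $b$ is a monic cubic $h_0(z)$.

Let $h$ be any monic cubic with three distinct roots in $D'$. On $|z|>\rho$, the function $h/h_0$ has a unique holomorphic sixth root $\lambda$ tending to $1$ at infinity. Replace $\pi^{-1}(D)$ by the Weierstrass surface $y^2=x^3+h(z)$, gluing over $\rho<|z|<1$ by
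$$(x,y)\mapsto(\lambda^2x,\lambda^3y).$$
This gives a holomorphic family of smooth elliptic surfaces $X_h$, with $X_{h_0}=X$.

Identify $D'$ topologically with the plane so that $\alpha=[-1,0]$ and $\beta=[0,1]$, and rotate through half a turn. The three points trace out a closed loop of cubics $h$, while $\alpha$ moves to $\beta$. The spheres over the moving arc vary continuously. So the monodromy of this loop carries $R(\alpha)$ to $R(\beta)$, and conjugation shows that $\beta$ is good.

Finally, push $\alpha\cup\beta$ to one side, keeping its two outer endpoints fixed. This gives an arc $\gamma$ adjacent to $\alpha$, so $\gamma$ is good. The thin triangle bounded by $\alpha,\beta,\gamma$ lifts to $\widetilde C$. For suitable oriented lifts we therefore have
$$[\tilde\gamma,v]=[\tilde\alpha,v]+[\tilde\beta,v].$$
When $v$ is a unit, all three terms have square $-2$. Hence $[\tilde\alpha,v]\cdot[\tilde\beta,v]=1$. ∎

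## 5. Proof of the theorem

Call an arc *accessible* if it is linked to $\alpha_0$ by a chain of successively adjacent arcs. Every arc disjoint from $\alpha_0$ is accessible: two disjoint arcs do not separate $C$, so some third arc is adjacent to both. Put
$$\Delta=\bigcup_{\alpha\text{ accessible}}R(\alpha)\subset N .$$
By Lemma 3, $\Delta$ consists of roots whose reflections lie in $\Gamma(X)$, and it satisfies condition (b) of Proposition 1. We check the other two conditions.

**Condition (a).** Identifying opposite sides of a $(4q+2)$-gon gives a surface of genus $q$ with one face, two vertices, and $2q+1$ edges joining those vertices. Add $n$ parallel copies of one edge, so that there are $n+1$ faces. At one vertex attach a tail of $6\chi-2$ edges, so that there are $6\chi$ vertices.

Identify this surface with $C$ so that the last edge of the tail is $\alpha_0$, the vertex set is $B$, and each face contains one point of $P$. This is possible because diffeomorphisms act transitively on configurations consisting of a smooth embedded interval and a given number of points outside it. Every other edge is adjacent to $\alpha_0$ or disjoint from it, and so is accessible. By Lemma 2, $\Delta$ spans $N$.

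**Condition (c).** Since $q>0$, there are simple closed curves $c_1,c_2$ in $C^*\setminus(B\cup\alpha_0)$ that meet transversally in one point. For any such pair, the complement of $c_1\cup c_2\cup\alpha_0$ is connected. We may therefore push a finger from the left side of $c_1$ across one point of $B\setminus\alpha_0$ and obtain another such pair. Each such move multiplies the monodromy of $u=b^{1/6}$ along $c_1$ by the same primitive sixth root of unity. After at most five moves for each curve, $u$ is single-valued on a neighbourhood $U$ of $c_1\cup c_2$.

A branch of $u$ on $U$ gives closed lifts $\tilde c_1,\tilde c_2$ and an isomorphism $Y|_U\cong U\times E$. In this product,
$$[\tilde c_i,v]\cdot[\tilde c_j,w]=-(c_i\cdot c_j)(v\cdot w).$$
Orient the curves so that $c_1\cdot c_2=1$, and choose units with $v_1\cdot v_2=1$. Then
$$e=[\tilde c_1,v_1],\qquad e'=[\tilde c_2,-v_2],\qquad d=[\tilde c_1,v_2],\qquad d'=[\tilde c_2,v_1]$$
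have the products required in (c).

As $|B|\ge6$, there is an arc $\alpha$ disjoint from $c_1\cup c_2\cup\alpha_0$. It is accessible, and $R(\alpha)$ spans a lattice $A\cong A_2$ orthogonal to these four vectors.

Join $\alpha$ to $c_i$ by a thin band avoiding $B\cup P\cup\alpha_0$. The band sum $\alpha_i$ is again an arc disjoint from $\alpha_0$, so it is accessible. For suitable oriented lifts, $\tilde\alpha_i=\tilde\alpha+\tilde c_i$ in $H_1(\widetilde C,B)$. Thus, for every unit $v$,
$$[\tilde\alpha,v]+[\tilde c_i,v]\in R(\alpha_i)\subset\Delta .$$
Each of $e,e',d,d'$ has the form $[\tilde c_i,v]$ with $v$ a unit, so (c) holds.

Proposition 1 now gives $O'_k(L)=O'_f(L)\subset\Gamma(X)$. The opposite inclusion was proved in §2. ∎
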